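\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}^\alpha}
\newcommand{\Haus}{\mathscr{H}^1}
\newcommand{\Leb}{\mathscr{L}^d}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}

\title{Loops and regularity for the mailing problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the optimal networks of the mailing problem in $\R^d$ inside the region where the traffic originates, for every $\alpha\in(1-1/d,1)$. If the coupling has a density between two positive constants, every ball of radius $r$ contains a loop of multiplicity at least $cr^{2d}$, and the exponent $2d$ is sharp at almost every point. This follows from a structure theorem: the traffic leaves each ball through a bounded number of points, each ball contains a comparable ball with a single exit, and the marginal cost is a H\"older continuous metric. For arbitrary couplings with bounded marginal densities, we prove that the paths have locally finite total curvature.
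\end{abstract}

\maketitle

\section{Introduction}

In branched transportation a road carrying a flow $\theta$ costs $\theta^\alpha$ per unit length, with $0<\alpha<1$, so that it pays to share roads. Gilbert \cite{G} proposed this cost for communication networks in which each pair of cities has a prescribed demand. The continuous theory \cite{X,MSM,BCM1} distinguishes two problems. In the \emph{irrigation problem} only the initial and final distributions of mass are given. In the \emph{mailing problem}, which is Gilbert's original one, the coupling between them is given too.

When a single source irrigates a region, the optimal network is a tree and its fine structure is well understood. The marginal cost, or landscape function, is H\"older continuous (Santambrogio \cite{S}; see \cite{PP} for optimal quantizers). The branches have finite total curvature (Morel and Santambrogio \cite{MS}), and their number obeys a scaling law (Brancolini and Solimini \cite{BS}). In that setting the flow decreases along every path.

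In the mailing problem the flow has no such monotonicity and the network may have cycles. Its regularity was posed as an open question in \cite[Section 15.3]{BCM}. Colombo, De Rosa and Marchese \cite{CDM} proved that, for $\alpha>1-1/d$ and path lengths bounded below, an optimal network has finitely many connected components, and they pointed to cycles as the main new difficulty. For $n$ cities with uniform demand between all pairs, Aldous \cite{A1} found the order of the minimal cost, and noted that his arguments give only weak information on the minimizers.

In this paper we develop a regularity theory inside the supports of the marginals, and we determine where the cycles are and how much they carry. We first fix some notation.

Let $X\subset\R^d$ be a closed ball, $d\ge2$. Let $\pi$ be a probability measure on $X\times X$ and let $\mu$ be the sum of its two marginals. A \emph{traffic plan} with coupling $\pi$ is a measure $\PP$ on eventually constant $1$-Lipschitz curves in $X$ whose pair of endpoints has law $\pi$. Its \emph{multiplicity} and \emph{energy} are
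\[
\theta(x):=\PP(\{\gamma:x\in\gamma\}),\qquad
\E(\PP):=\iint\theta(\gamma(t))^{\alpha-1}|\dot\gamma(t)|\,dt\,d\PP(\gamma).
\]
Throughout the paper $\PP$ is any minimizer of $\E$ with coupling $\pi$, and
\[
1-\frac1d<\alpha<1,\qquad \beta:=1-d(1-\alpha)\in(0,1).
\]
This is the range in which the Lebesgue measure can be irrigated at finite cost \cite{BCM}. The \emph{loop capacity} of a ball $B$ is
\[
\lambda(B):=\sup\Big\{\inf_\Sigma\theta:\ \Sigma\subset B\text{ is a simple closed curve}\Big\}.
\]
Our main result concerns uniform ($q=0$) and gravity-type demands.

\begin{theorem}\label{t:loops}
Let $0\le q<d$ and let $\pi$ have a density between $\Lambda^{-1}|x-y|^{-q}$ and $\Lambda|x-y|^{-q}$. There are $c,C>0$, depending only on $d,\alpha,q,\Lambda,X$, such that:
\begin{enumerate}
\item $\lambda(B(x,r))\ge c\,r^{2d-q}$ for every ball $B(x,r)\subset X$;
\item $\lambda(B(x,r))\le r^{2d-q}|\log r|^C$ for a.e.\ $x\in X$ and all $r<r_0(x)$, where $r_0(x)>0$.
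\end{enumerate}
\end{theorem}

Thus the network is nowhere a tree. Its loops are nevertheless weak: a ball of radius $r$ always contains roads of multiplicity $cr^d$, while for uniform demand the loops of a typical ball carry about the square of this amount.

We deduce Theorem \ref{t:loops} from a description of the whole network. The role of the landscape function is played by the \emph{landscape metric}
\[
D(x,y):=\inf\Big\{\int_\sigma\theta^{\alpha-1}d\Haus:\ \sigma\subset X\text{ is an arc from $x$ to $y$}\Big\}.
\]
We say that $\pi$ is \emph{diffuse} in an open set $\Omega\subset X$ if there are $\Lambda,\kappa>0$ and a probability measure $\nu$ on $X$ such that
\begin{itemize}
\item[(D1)] $\mu\res\Omega\le\Lambda\Leb$;
\item[(D2)] $\pi\ge\Lambda^{-1}(\Leb\res\Omega)\times\nu$;
\item[(D3)] $\pi(B\times B)\le\Lambda r^{d+\kappa}$ for every ball $B\subset\Omega$ of radius $r$.
\end{itemize}
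The couplings of Theorem \ref{t:loops} are diffuse in the interior of $X$. We call $B(x,r)$ \emph{small} if $r\le c\min\{1,\operatorname{dist}(x,\Omega^c)\}$, for a sufficiently small $c=c(d,\alpha,\Lambda,\kappa)$. The \emph{fibers} are the curves in a set of full $\PP$-measure, specified in Lemma \ref{l:fibers}.

\begin{theorem}\label{t:structure}
Let $\pi$ be diffuse in $\Omega$. There are $c,C>0$, depending only on $d,\alpha,\Lambda,\kappa$, such that every small ball $B$ of radius $r$ has the following properties.
\begin{enumerate}
\item (H\"older metric) $cr^\beta\le\sup_{x,y\in B}D(x,y)\le Cr^\beta$.
\item (Scaling law) For $0<t\le cr^d$,
\[
c\,r^dt^{-\frac{d-1}d}\le\Haus(B\cap\{\theta\ge t\})\le C\,r^dt^{-\frac{d-1}d}.
\]
\item (Transit points) There is a set of at most $C$ points which meets every subarc of a fiber joining $B$ to the complement of $2B$.
\item (Dead ends) There are a ball $B'\subset B$ of radius $cr$ and a point $g\in B\setminus B'$, with $\theta(g)>0$, such that every subarc of a fiber joining $B'$ to the complement of $B$ passes through $g$.
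\end{enumerate}
\end{theorem}

The first part of the proof needs no assumption on the coupling.

\begin{theorem}\label{t:general}
Let $\pi$ be arbitrary.
\begin{enumerate}
\item There is $C=C(d,\alpha)$ such that, for every ball $B$ of radius $r$, there is a union $\mathcal G$ of at most $C$ arcs, meeting only at their endpoints, with
\[
\PP(\{\gamma:\gamma\cap B\not\subset\mathcal G\})\le C\mu(3B).
\]
Moreover $\Haus(B\cap\{\theta>C\mu(3B)\})\le Cr$.
\item Let $h>1/\alpha$ and assume $\mu(B(x,r))\le\Lambda r^h$ for all balls in an open set $\Omega$. Then every compact subarc of a fiber which lies in $\Omega$ and avoids the endpoints of the fiber has finite total curvature.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $d\alpha>1$, statement (2) covers all bounded marginal densities, with no lower bound. It also applies to irrigation with many sources, because an optimal irrigation plan is optimal for its own coupling. Some hypothesis on $\mu$ is necessary, by an example in \cite{MS}.
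\end{remark}

We use several earlier ideas. The linearization in Lemma \ref{l:reroute} and the dyadic argument in Lemma \ref{l:access} are adapted from \cite{S}. Cheap connections with a prescribed coupling come from \cite{CDM}. Transit points were observed in real road networks in \cite{BFSS}, and the use of uniqueness of shortest paths to find small hitting sets appears in \cite{ADFGW}. Transit points and coalescence of routes have also been studied in random models of roads \cite{A2,K,BCK}. There the network is given by a probabilistic construction or by axioms, whereas here these properties are derived from minimality.

\section{Notation and preliminaries}

Balls are closed, and $kB$ is the ball concentric with $B$ with $k$ times its radius. Arcs are compact, simple and rectifiable, and may reduce to a point. We write $\sigma[x,y]$ for the subarc of $\sigma$ between $x$ and $y$. The \emph{interior} of an arc is the arc without its endpoints. Choices depending on a curve are made measurably for the completed measure, by the Jankov--von Neumann theorem. Unless stated otherwise, the constants $c,C$ depend on $d,\alpha$ and, from Section \ref{s:metric} on, also on $\Lambda,\kappa$.

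\subsection{Traffic plans}
We denote by $\E(\varpi)$ the least energy of a plan whose coupling is the finite measure $\varpi$. It is subadditive in $\varpi$. By \cite[Section 3]{CDM}, if $\varpi$ has mass $m$ and is concentrated on $Y\times Y$, then
\begin{equation}\label{e:jump}
\E(\varpi)\le C\operatorname{diam}(Y)\,m^\alpha .
\end{equation}
In particular $\E(\PP)<\infty$. An optimal plan is concentrated on simple curves, which we identify with arcs. The set $\{\theta>0\}$ is $1$-rectifiable, and $\E(\PP)=\int\theta^\alpha d\Haus$. For these facts see \cite[Propositions 4.8, 4.9 and Theorem 4.10]{BCM}.

Suppose that another plan has coupling $\pi$ and multiplicity $\theta'$, and that its curves lie, up to zero length, in a fixed rectifiable set $E$. Erasing the loops of its curves does not increase the multiplicity, so Fubini's theorem and minimality give
\begin{equation}\label{e:min}
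\int\theta^\alpha d\Haus\le\int_E(\theta')^\alpha d\Haus .
\end{equation}

\subsection{The landscape metric}
We set
\[
p:=\frac1{1-\alpha}>d,\qquad w:=\theta^{-1/p}\in[1,\infty],\qquad Z(\sigma):=\int_\sigma w\,d\Haus ,
\]
so that $\beta=1-d/p$. We call $Z(\sigma)$ the \emph{cost} of $\sigma$. For $t>0$,
\begin{equation}\label{e:light}
\Haus(\sigma\cap\{\theta\le t\})\le t^{1/p}Z(\sigma).
\end{equation}
By Fatou's lemma $\theta$ is upper semicontinuous, so $w$ is lower semicontinuous. Since $w\ge1$, the Arzel\`a--Ascoli theorem shows that $D$ is lower semicontinuous on $X\times X$ and that the infimum defining it is attained when finite. Minimizing arcs of finite cost are called \emph{geodesics}. Their subarcs are geodesics.

An arc $\sigma$ is a \emph{bundle} if its \emph{mass} $\PP(\{\gamma:\sigma\subset\gamma\})$ is positive. If $\gamma$ meets a ball $B$, we denote by $\gamma_B$ its subarc between the first and the last point in $B$, and we put $Z_B(\gamma):=Z(\gamma_B)$. Otherwise $Z_B(\gamma):=0$.

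\section{Rerouting}

For $a>0$ and $b\ge0$ let $\Phi(a,b):=a^\alpha+\alpha a^{\alpha-1}(b-a)-b^\alpha\ge0$. By Taylor's formula and convexity in $b$,
\begin{equation}\label{e:gap}
\Phi(a,b)\ge c_K\,m^\alpha\qquad\text{if } a\le Km\text{ and }|b-a|\ge m/2 .
\end{equation}

Most of our competitors have the following form. Take a measure $\QQ\le\PP$ and, for $\QQ$-a.e.\ $\gamma$, a subarc $\sigma_\gamma$. Replace $\sigma_\gamma$ by a chain with the same endpoints, made of finitely many arcs and at most two \emph{jumps} from one point to another. Let $Z'_\gamma$ be the sum of the costs of these arcs and $n_\gamma(x)$ the number of them containing $x$. Let $\varpi_1,\varpi_2$ be the distributions under $\QQ$ of the two jumps, as measures on $X\times X$, and set
\[
\tilde\theta:=\theta+\int(n_\gamma-\mathbf 1_{\sigma_\gamma})\,d\QQ .
\]

\begin{lemma}[Rerouting inequality]\label{l:reroute}
If $\int Z'_\gamma\,d\QQ<\infty$, then
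\[
\alpha\int\big(Z(\sigma_\gamma)-Z'_\gamma\big)d\QQ+\int_{\{\theta>0\}}\Phi(\theta,\tilde\theta)\,d\Haus\le\E(\varpi_1)+\E(\varpi_2).
\]
\end{lemma}

\begin{proof}
Take optimal plans for $\varpi_1,\varpi_2$, with multiplicities $\theta_1,\theta_2$. Disintegrate them with respect to the endpoints, and fill each jump with a curve drawn from the corresponding conditional measure. The resulting plan has coupling $\pi$, runs in the rectifiable set $\{\theta+\theta_1+\theta_2>0\}$, and has multiplicity at most $\tilde\theta+\theta_1+\theta_2$ almost everywhere on it. Since arcs of finite cost have zero length in $\{\theta=0\}$, inequality \eqref{e:min} gives
\[
\int\theta^\alpha d\Haus\le\int_{\{\theta>0\}}\tilde\theta^\alpha d\Haus+\E(\varpi_1)+\E(\varpi_2).
\]
Now write $\tilde\theta^\alpha=\theta^\alpha+\alpha w(\tilde\theta-\theta)-\Phi(\theta,\tilde\theta)$ and use Fubini's theorem.
\end{proof}

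The next lemma includes a pairwise form of the single path property \cite[Proposition 7.4]{BCM}.

\begin{lemma}[Fibers]\label{l:fibers}
There is a set of full $\PP$-measure whose elements, called fibers, satisfy:
\begin{enumerate}
\item every fiber is a geodesic;
\item every arc contained in the interior of a fiber is a bundle;
\item if $x,y$ are interior to two fibers $\gamma,\gamma'$, then $\gamma[x,y]=\gamma'[x,y]$.
\end{enumerate}
If (D1) holds, we may also assume that no fiber has an endpoint in $\Omega\cap\{\theta>0\}$.
\end{lemma}

\begin{proof}
For (1), replace each curve by a geodesic and apply Lemma \ref{l:reroute}.

Suppose that the curves through two given points $x,y$ have positive mass, and replace all their subarcs $\gamma[x,y]$ by one geodesic $\sigma$. Lemma \ref{l:reroute} gives $\tilde\theta=\theta$ a.e., so almost all these subarcs equal $\sigma$. In particular two bundles with the same endpoints coincide, and (3) follows from (2).

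Almost every hyperplane orthogonal to a coordinate axis meets $\{\theta>0\}$ in a countable set, and meets $\PP$-a.e.\ curve only in that set. A countable dense family of such hyperplanes yields a countable set whose trace on a.e.\ nonconstant curve is dense in that curve. For each pair $x,y$ in this set, discard the null set of curves through $x,y$ for which $\gamma[x,y]$ is not a bundle. This gives (2). The last assertion holds because $\Leb(\{\theta>0\})=0$.
\end{proof}

\begin{lemma}[Cost of crossing a ball]\label{l:cross}
Let $B$ be a ball of radius $r$.
\begin{enumerate}
\item $\PP(Z_B\ge u)\le C(r/u)^p$ for all $u>0$.
\item For $\e\in(0,1)$ there is a set $U\subset[0,\infty)$ of at most $C\e^{-2d}$ numbers such that
$\PP(\operatorname{dist}(Z_B,U)\ge u)\le C(\e^\beta r/u)^p$ for all $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case let $\QQ$ be the restriction of $\PP$ to the set to be estimated, and $m$ its mass. For (1), replace $\gamma_B$ by a jump. Lemma \ref{l:reroute} and \eqref{e:jump} give $\alpha um\le Crm^\alpha$.

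For (2), partition $B\cap X$ into at most $C\e^{-d}$ cells of diameter at most $\e r$. Let $U$ consist of $0$ and the finite $D$-distances between the closures of two cells. Replace $\gamma_B$ by a shortest geodesic between the closures of the cells containing its ends, preceded and followed by a jump. This saves a cost of at least $u$. By \eqref{e:jump} in each cell and H\"older's inequality, the jumps have energy at most $C\e r\,\e^{-d(1-\alpha)}m^\alpha=C\e^\beta rm^\alpha$.
\end{proof}

\begin{lemma}[Nearly optimal routes overlap]\label{l:rigid}
Let $o\in X$, $\tau>0$ and $W:=\{D(\cdot,o)\le\tau\}$. Assume that the fibers which pass through $z$ and meet $W$ have mass at least $m>0$. Let $\sigma_1,\sigma_2$ be geodesics, each joining a point of $\{D(\cdot,z)\le\tau\}$ to a point of $W$. Then, for every $K\geq1$,
\[
\Haus\big((\sigma_1\triangle\sigma_2)\cap\{\theta\le Km\}\big)\le C_K\,\tau\,m^{1/p}.
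\]
\end{lemma}

\begin{proof}
Take $\QQ\le\PP$ of mass $m$ on these fibers, and choose $b_\gamma\in\gamma\cap W$. For $i=1,2$, extend $\sigma_i$ to a chain from $z$ to $o$ by two geodesics of cost at most $\tau$. Replace $\gamma[z,b_\gamma]$ by this chain followed by a geodesic from $o$ to $b_\gamma$, the latter being the same for both values of $i$. Since $Z(\sigma_i)\le D(z,o)+2\tau$ and $D(z,b_\gamma)\ge D(z,o)-\tau$, the cost increases by at most $6\tau$. Hence $\int\Phi(\theta,\tilde\theta_i)\,d\Haus\le6\tau m$.

By \eqref{e:light}, the four extensions have length at most $4\tau(Km)^{1/p}$ in $\{\theta\le Km\}$. At every other point of $\sigma_1\triangle\sigma_2$ we have $|\tilde\theta_1-\tilde\theta_2|=m$, so $|\tilde\theta_i-\theta|\ge m/2$ for some $i$. We conclude by \eqref{e:gap}.
\end{proof}

\section{Regularity for arbitrary couplings}

A ball could a priori be crossed by roads whose multiplicities have arbitrarily many orders of magnitude. We first count the roads that account for a definite cost to their users, which we call active. A road that is not active is a short bridge between two heavier ones. We show that repeatedly passing to these heavier roads must soon lead to an active road: otherwise we would find exponentially many separated roads where there is room only for polynomially many.

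Fix a ball $B^*$ and let
\[
F:=\{z\in B^*:\theta(z)>2\mu(B^*)\}.
\]
For $z\in F$, the fibers through $z$ with both endpoints outside $B^*$ have mass at least $\theta(z)/2$. Let $\PP_z$ be the normalized restriction of $\PP$ to them. Given a ball $B\subset B^*$ of radius $r$, a point $z\in F\cap B$ is \emph{$\eta$-active in $B$} if
\[
\PP_z\big(Z_B\ge\eta\,r\,w(z)\big)\ge1/2 .
\]
The \emph{level} of $z$ is the integer $k\ge0$ with $2^k\le w(z)<2^{k+1}$. By Lemma \ref{l:cross}(1) we can fix $A\ge1$ such that, for every ball $B$ of radius $r$ and every $z\in F$,
\begin{equation}\label{e:A}
\PP\big(Z_B>A\,r\,w(z)\big)\le\theta(z)/16 .
\end{equation}

\begin{lemma}\label{l:active}
Let $0<\eta\le1/2$. The set of points which are $\eta$-active in $B$ has length at most $C\eta^{-C}r$. There is a set $N$ of at most $C\eta^{-C}$ points such that $D(z,N)\le Arw(z)$ for each such point $z$.
\end{lemma}

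\begin{proof}
Take $U$ from Lemma \ref{l:cross}(2) with $\e^\beta=c\eta$. For an active $z$, let $G_z$ be the set of fibers through $z$ such that
\[
\eta rw(z)\le Z_B\le Arw(z),\qquad\operatorname{dist}(Z_B,U)<\eta rw(z)/2 .
\]
The first inequality holds on a mass of at least $\theta(z)/4$. If $c$ is small, each of the other two fails on a mass of at most $\theta(z)/16$. So $\PP(G_z)\ge\theta(z)/8$. In particular $U$ meets $[\eta rw(z)/2,2Arw(z)]$, and the active points occupy at most $C\eta^{-C}$ levels.

Consider those of level $k$. Their sets $G_z$ have mass at least $c2^{-kp}$ and lie in $G:=\{\eta r2^k\le Z_B\le Ar2^{k+1}\}$, whose mass is at most $C\eta^{-p}2^{-kp}$. A fiber in $G$ has length at most $2Ar$ on the points of $B$ of level $k$. By Fubini's theorem the active points of level $k$ have length at most $C\eta^{-p}r$.

A maximal family of them with pairwise disjoint sets $G_z$ has at most $C\eta^{-p}$ elements, which we put in $N$. Finally, $G_z\cap G_{z'}\ne\emptyset$ implies $D(z,z')\le Arw(z)$.
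\end{proof}

Let $L\geq2$ be a large constant, fixed in the next proof, and let $\delta:=1/(28L)$. We say that $z$ is \emph{active at scale $s$} if it is $\delta$-active in $B(z,s)$.

\begin{lemma}\label{l:branch}
If $z\in F$ and $B(z,2Ls)\subset B^*$, there is a point $y\in F$, active at scale $s$, with
\begin{equation}\label{e:reach}
|y-z|\le Ls,\qquad w(y)\le w(z),\qquad D(z,y)\le s\,w(z).
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on the level of $z$, for all $s$ at once. Assume the statement for all lower levels, and suppose that no point satisfying \eqref{e:reach} is active at scale $s$. Put $s':=s/L$.

\step{Step 1: moving to heavier roads.}
Let $y$ satisfy \eqref{e:reach}. With $\PP_y$-probability greater than $1/2$ we have $Z_{B(y,s)}(\gamma)<\delta sw(y)$. From each end of $\gamma_{B(y,s/2)}$, such a fiber continues in $B(y,s)$ for a length of at least $s/2$. So it contains points $y^\pm$, on opposite sides of $\gamma_{B(y,s/2)}$, with
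\[
|y^\pm-y|\le s,\qquad w(y^\pm)\le2\delta w(y),\qquad D(y,y^\pm)\le\delta sw(y).
\]
We call the passage from $y$ to $y^\pm$ a \emph{move}. If $y$ is active at scale $s'$, we can choose the fiber so that also $Z_{B(y,s')}\ge\delta s'w(y)$. Since fibers are geodesics, we then have
\begin{equation}\label{e:sep}
D(y^-,y^+)\ge\delta s'w(y).
\end{equation}

\step{Step 2: a binary tree.}
Make one move from $z$, which lowers the level, and apply the inductive hypothesis at scale $s'$. We obtain a \emph{root}, active at scale $s'$, within distance $2s$ and $D$-distance $2\delta sw(z)$ of $z$.

Given a node $y$, active at scale $s'$, take $y^\pm$ as in \eqref{e:sep}. From each of them make one more move, and then apply the inductive hypothesis at scale $s'$. This defines two \emph{children} $\hat y^\pm$, active at scale $s'$, with
\[
|\hat y^\pm-y|\le3s,\qquad w(\hat y^\pm)\le4\delta^2w(y),\qquad D(y^\pm,\hat y^\pm)\le6\delta^2sw(y).
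\]
Summing a geometric series, all points constructed from a node $y$, in any number of generations, are within $D$-distance $4\delta sw(y)$ of $y$. Hence for $n:=\lfloor(L-2)/3\rfloor$ generations all points, including the intermediate ones, satisfy \eqref{e:reach}, and the construction can be carried out.

\step{Step 3: counting.}
Let $y_1,y_2$ be two nodes of generation $n$, and $y$ their last common ancestor. One is within $D$-distance $(6\delta^2+16\delta^3)sw(y)\le\delta s'w(y)/4$ of $y^-$, and the other is equally close to $y^+$. By \eqref{e:sep}, for $L$ large,
\[
D(y_1,y_2)\ge\delta s'w(y)/2>2As'\big(w(y_1)+w(y_2)\big).
\]
Cover $B(z,Ls)$ by $CL^{2d}$ balls of radius $s'$ centered in it. The nodes in one of these balls are $\delta/2$-active in its double. By Lemma \ref{l:active} and the last inequality, at most $C\delta^{-C}$ of them belong to generation $n$. Thus $2^n\le CL^C$, which is false for $L$ large.
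\end{proof}

\begin{corollary}\label{c:net}
If $B(x,4Ls)\subset B^*$, there is a set $N$ of at most $C$ points such that $D(z,N)\le Csw(z)$ for every $z\in F\cap B(x,s)$.
\end{corollary}

\begin{proof}
The points given by Lemma \ref{l:branch} are $\delta/(L+2)$-active in $B(x,(L+2)s)$. Apply Lemma \ref{l:active} to this ball.
\end{proof}

We now show that all geodesics run essentially in one set of bounded length.

\begin{proposition}\label{p:core}
Let $B$ be a ball of radius $r$, let $\e\in(0,1)$, and put $t:=2\sup_{y\in B}\mu(B(y,\e r))$. There is a measurable set $Y$ with $\Haus(Y)\le C_\e r$ such that every geodesic $\sigma$ satisfies
\[
\Haus\big((\sigma\cap B\cap\{\theta>t\})\setminus Y\big)\le\e r .
\]
\end{proposition}

\begin{proof}
Cover $B$ by $C_\e$ balls of radius $\e r/(12L)$ centered in $B$. We see that it is enough to prove the statement, for every $B$ and every $\e$, with $\{\theta>t\}$ replaced by the set $F$ associated with $B^*:=12LB$.

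For $i\ge1$ let $Y_i$ be the set of points of $F\cap B$ which are $2^{-i}$-active in $2B$. These sets increase to $F\cap B$, because $Z_{2B}\ge r$ holds $\PP_z$-a.e.

\step{Step 1: points outside $Y_i$.}
Take $N$ from Corollary \ref{c:net} for the ball $2B$. If $z\in(F\cap B)\setminus Y_i$, some fiber through $z$ leaves $2B$ and has $Z_{2B}<2^{1-i}rw(z)$. It contains a point $z'\in2B$ with $w(z')\le2^{1-i}w(z)$, and in particular $z'\in F$. Therefore
\begin{equation}\label{e:near}
D(z,N)\le D(z,z')+D(z',N)\le C2^{-i}rw(z).
\end{equation}

\step{Step 2: $Y_i$ meets at most $Ci^{2d+1}$ levels.}
Let $z\in Y_i$. By \eqref{e:A} some fiber $\gamma$ through $z$, with both endpoints outside $B^*$, satisfies
\[
2^{-i}rw(z)\le Z_{2B}(\gamma)\le Z_{3B}(\gamma)\le3Arw(z).
\]
Put $n:=i+\lceil\log_2(3A)\rceil$ and $B_j:=(2+j/n)B$. For some $0\le j<n$ we have $Z_{B_{j+1}}(\gamma)\le2u$, where $u:=Z_{B_j}(\gamma)$. On the two sides of $\gamma_{B_j}$ we then find points $z^\pm\in3B$ with
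\[
w(z^\pm)\le2nu/r\le6An\,w(z),\qquad u\le D(z^-,z^+)\le2u .
\]
If one of them is not in $F$, then $2\mu(B^*)<\theta(z)\le2(6An)^p\mu(B^*)$. This confines $z$ to $C\log n$ levels.

Otherwise, cover $3B$ by $Cn^d$ balls of radius $cr/n$. For $c$ small, Corollary \ref{c:net} gives a set $N'$ of at most $Cn^d$ points, independent of $z$, with $D(z^\pm,N')\le u/4$. Two of its points then satisfy $u/2\le D(a,b)\le3u$, whence
\[
D(a,b)/(9A)\le rw(z)\le2^{i+1}D(a,b).
\]
Each of the $Cn^{2d}$ pairs $a,b$ allows at most $Cn$ levels.

\step{Step 3: conclusion.}
The intersection of a geodesic with a $D$-ball of radius $u$ has cost at most $2u$. By \eqref{e:near}, a geodesic therefore has length at most $C2^{-i}r$ on each level of $Y_{i+1}\setminus Y_i$. By Step 2 its length in $(F\cap B)\setminus Y_{i_0}$ is at most $Cr\sum_{i\ge i_0}i^{2d+1}2^{-i}$. Choose $i_0$ so that this is at most $\e r$, and set $Y:=Y_{i_0}$. Its length is bounded by Lemma \ref{l:active}.
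\end{proof}

\begin{corollary}\label{c:hit}
With $B,\e,t$ as in Proposition \ref{p:core}, there is a set $S$ of at most $C_\e$ points which meets every arc $\sigma$ that lies in the interior of a fiber and satisfies $\Haus(\sigma\cap B\cap\{\theta>t\})\ge3\e r$.
\end{corollary}

\begin{proof}
Each such arc has measure at least $2\e r$ for $\Haus\res Y$. Choose such arcs $\sigma_1,\sigma_2,\dots$ as long as possible, each adding measure at least $\e r$ to the union of the previous ones. The process stops after $k\le C_\e$ steps. Every $\sigma$ then shares measure at least $\e r/k$ with some $\sigma_j$, and $\sigma\cap\sigma_j$ is connected by Lemma \ref{l:fibers}(3). Let $S$ cut each $\sigma_j$ into pieces of measure less than $\e r/k$.
\end{proof}

\subsection{Trunks}\label{ss:trunks}
Let $B$ be a ball and $S$ a finite set. Suppose that a fiber $\gamma$ meets $B$ and has interior points $a,b\in S$ with $\gamma_B\subset\gamma[a,b]$. We choose one such arc $\gamma[a,b]$ and call it the \emph{trunk} of $\gamma$. By Lemma \ref{l:fibers}(3) there are at most $(\#S)^2$ trunks, and any two have connected intersection.

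The union of the trunks is a graph $\mathcal G$. Its vertices are the endpoints of the trunks and of their pairwise intersections. The numbers of vertices and edges are bounded in terms of $\#S$. A trunk that meets an open edge contains it.

\begin{proof}[Proof of Theorem \ref{t:general}]
\emph{Step 1: proof of (1).}
Take $S$ from Corollary \ref{c:hit} for $2B$ and $\e=1/12$, and put $t:=2\mu(3B)$. Discard the fibers with an endpoint in $3B$ and, if $t>0$, those with $Z_{2B}\ge rt^{-1/p}/2$. By Lemma \ref{l:cross}(1) their mass is at most $C\mu(3B)$.

If a remaining fiber meets $B$, it continues from each end of $\gamma_B$ to $\partial(2B)$. By \eqref{e:light} each continuation has length at least $r/2$ in $\{\theta>t\}$, so it meets $S$. Thus the fiber has a trunk, which proves the first assertion. The set $B\cap\{\theta>C\mu(3B)\}$ is covered by the trunks, and each trunk has length at most $Cr$ in it by Proposition \ref{p:core}.

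\step{Step 2: side branches.}
Let $\sigma$ be as in (2). It is a bundle of some mass $m_0>0$. In the rest of the proof constants may depend on $\sigma$, $\Lambda$ and $h$. Since $h>1$ we have $\mu(\sigma)=0$. So a.e.\ fiber $\gamma$ meets $\sigma$ in a subarc or not at all. For $y$ interior to $\sigma$, let $m(y)$ be the mass of the fibers for which $y$ is an endpoint of $\gamma\cap\sigma$.

For $s$ small, cover $\sigma$ by the interiors of $C/s$ balls of radius $s$ and apply Step 1 to each. In each ball we discard a mass of at most $Cs^h<m_0$, so the part of $\sigma$ in the ball lies in the trunk of a fiber containing $\sigma$. A fiber that is not discarded can join or leave $\sigma$ inside the ball only at a vertex. Let $V_s$ be the set of all vertices. Then $\#V_s\le C/s$ and $m\le Cs^h$ outside $V_s$, and the fibers joining or leaving the interior of $\sigma$ outside $V_s$ have mass at most $Cs^{h-1}$.

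It follows that a.e.\ fiber joins and leaves $\sigma$ in a fixed countable set, and that the $k$-th largest value of $m$ is at most $Ck^{-h}$. As $h\alpha>1$, the measure $\zeta:=\sum_ym(y)^\alpha\delta_y$ is finite.

\step{Step 3: straightening.}
Parametrize $\sigma$ by arc length. For a compact interval $I$ of parameters, let $\tilde\sigma$ be the affine map agreeing with $\sigma$ at the ends of $I$. Let $e$ be its unit direction and $\Delta:=\int_I|\sigma'-e|$. Then $|\sigma-\tilde\sigma|\le2\Delta$ on $I$, and
\[
|I|(1-|\tilde\sigma'|)=\frac12\int_I|\sigma'-e|^2\ge\frac{\Delta^2}{2|I|}.
\]
Move all the traffic of $\sigma(I)$ to $\tilde\sigma(I)$, and add a segment from $\sigma(s)$ to $\tilde\sigma(s)$ wherever fibers join or leave. By \eqref{e:min} and subadditivity,
\[
m_0^\alpha|I|(1-|\tilde\sigma'|)\le2\Delta\,\zeta(\sigma(I)).
\]
Hence $\Delta\le4m_0^{-\alpha}|I|\,\zeta(\sigma(I))$. Summing over the parameter intervals cut out by $[j\ell,(j+2)\ell]$ gives $\int|\sigma'(s+\ell)-\sigma'(s)|\,ds\le C\ell$ for all $\ell>0$. So $\sigma'$ has bounded variation.
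\end{proof}

\section{The landscape metric of a diffuse coupling}\label{s:metric}

From now on $\pi$ is diffuse in $\Omega$. Recall that a point of $\Omega\cap\{\theta>0\}$ is interior to every fiber that contains it.

\begin{lemma}\label{l:access}
Every small ball $B=B(x,r)$ contains an arc from $x$ to $\partial B$ of cost at most $Cr^\beta$. This arc has length at least $r/2$ in $\{\theta\ge cr^d\}$.
\end{lemma}

\begin{proof}
By (D2) there is $\QQ\le\PP$ with coupling $\Lambda^{-1}(\Leb\res B)\times\nu$. Replace each of its fibers, from $x'$ to $y$, by a jump to a point of $B$ that is $D$-closest to $y$, followed by a geodesic. Lemma \ref{l:reroute} and \eqref{e:jump} give
\[
\frac1{\Leb(B)}\int\!\!\int_B\big(D(x',y)-D(B,y)\big)\,dx'\,d\nu(y)\le Cr\cdot r^{d(\alpha-1)}=Cr^\beta .
\]
All the terms are integrable, since $\int D\,d\pi=\E(\PP)$. Restricting the inner integral to $\frac12B$ yields $\int(D(\frac12B,y)-D(B,y))\,d\nu\le Cr^\beta$. We apply this to the balls $2^{-k}B$ and sum. By the lower semicontinuity of $D$,
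\[
\int\big(D(x,y)-D(B,y)\big)\,d\nu(y)\le Cr^\beta .
\]
By (D2) and (D3), $\nu(B)\le Cr^\kappa\le1/2$. So there is $y\notin B$ with $D(x,y)\le D(B,y)+Cr^\beta<\infty$. A geodesic from $x$ to $y$, stopped on $\partial B$, is the required arc. The last assertion follows from \eqref{e:light}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure} (1)--(3)]
\emph{Step 1: the upper bound in (1).}
By Lemma \ref{l:access}, every point of $B$ is within $D$-distance $Cr^\beta$ of $2B\cap\{\theta\ge cr^d\}$. Cover $2B$ by $C$ balls $B(y,s)$, where $s=c'r$ is so small that $2\mu(B(y,4Ls))<cr^d$. Corollary \ref{c:net} gives at most $C$ points $a_j$ such that the sets $\{D(\cdot,a_j)\le Cr^\beta\}$ cover $B$.

These sets are closed in the Euclidean topology, and $B$ is connected. Hence any two points of $B$ are linked by a chain of at most $C$ of these sets in which consecutive sets intersect. The bound follows.

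\step{Step 2: proof of (2).}
For the upper bound, cover $B$ by $C(r/s)^d$ balls of radius $s=ct^{1/d}$ and use Theorem \ref{t:general}(1) with (D1). For the lower bound, apply Lemma \ref{l:access} in $c(r/s)^d$ disjoint balls of radius $s=Ct^{1/d}$ contained in $B$.

\step{Step 3: proof of (3).}
An arc as in (3) has a subarc $\sigma\subset2B$ of length at least $r/2$ in the interior of the fiber. By Step 1, $Z(\sigma)\le Cr^\beta$. Apply Corollary \ref{c:hit} to $2B$. There $t\le C\e^dr^d$, so by \eqref{e:light} the length of $\sigma$ in $\{\theta\le t\}$ is at most $C\e^{1-\beta}r$. For a small fixed $\e$, the arc $\sigma$ meets $S$.

\step{Step 4: holes.}
By Step 3, every fiber that meets $B$ and has both endpoints outside $2B$ has a trunk. The trunks have total length at most $Cr$ in $B$, by Proposition \ref{p:core}, Step 1 and \eqref{e:light}. Take $c\e^{-d}$ disjoint balls $B(y,2\e r)\subset B$. At most $C/\e$ of the balls $B(y,\e r)$ can meet such a fiber. Since $d\ge2$, for a small fixed $\e$ one of them meets none. Hence
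\begin{equation}\label{e:hole}
B\text{ contains a ball of radius $cr$ on which }\theta\le\mu(2B)\le Cr^d .
\end{equation}
Leaving this ball from its center costs at least $cr^\beta$, which is the lower bound in (1).
\end{proof}

\section{Existence of dead ends}

We look for dead ends beside a heavy road. The first task is to find places where no other heavy road is near.

\begin{lemma}\label{l:isolate}
Let $B=B(x,s)$ be small and $t:=\Lambda\Leb(2B)$. Let $H$ be a bundle of mass at least $2t$ with $x\in H\not\subset B$. There is $x'\in H\cap\frac12B$ such that $\theta\le2t$ on $B(x',cs)\setminus H$.
\end{lemma}

\begin{proof}
Consider the graph of the trunks of the fibers which meet $B$ and have both endpoints outside $2B$. Add the endpoints of $H$ to its vertices. For an open edge $e$, let $m_e$ be the mass of those of these fibers whose trunk contains $e$. Then $m_e\le\theta\le m_e+t$ on $e\cap B$, and $\theta\le t$ at the points of $B$ outside the graph. Call $e$ \emph{heavy} if $m_e\ge t$.

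The set $H\cap B$ lies in the trunk of a fiber containing $H$. So there is a heavy edge $e_0\subset H$ containing an arc of diameter at least $cs$ in $\frac12B$. On this arc choose points $h_j$ at mutual distances at least $c_0s$, more numerous than the edges and vertices together.

Suppose that each ball $B(h_j,\e s)$ contains a point outside $H$ with $\theta>2t$. Such a point is a vertex or lies on a heavy edge other than $e_0$. For $\e$ small the balls are disjoint, so two of these points, say $a_1$ and $a_2$, lie on the same heavy edge $e\ne e_0$. The arcs $e[a_1,a_2]$ and $e_0[h_1,h_2]$ are disjoint, and each has length at least $cs$ in $B$.

Put $m:=\min\{m_e,m_{e_0}\}$. Reroute a mass $m$ from the costlier arc to the other one, by two jumps of length at most $\e s$. On both arcs $|\tilde\theta-\theta|=m$, and on the part in $B$ of one of them $\theta\le2m$. Lemma \ref{l:reroute} and \eqref{e:gap} give $csm^\alpha\le C\e sm^\alpha$. This is false for a small fixed $\e$.
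\end{proof}

\begin{proof}[Proof of Theorem \ref{t:structure} (4)]
In Step 1 we choose a heavy road and a scale at which it is almost free of charge. In Step 2 we find a ball where most of the traffic goes to that road, and in Step 3 a smaller ball where all the outgoing traffic does. In Step 4 we show that nearby routes to the road share a point.

\step{Step 1: a heavy road.}
Write $B=B(x,r)$. By (D2) and (D3), the fibers from $\frac1{16}B$ to the complement of $2B$ have mass at least $cr^d$. By Theorem \ref{t:structure}(3), each passes through one of $C$ points in $\frac14B$, and through one of $C$ points in $2B$ at distance at least $r/2$ from $x$. So there is a bundle $H$ of mass at least $cr^d$ which starts at a point $o\in\frac14B$ and reaches distance $r/4$ from $o$.

We shall fix large constants $K\ll M$, and then work at a scale $\rho$ with $2M\rho<r/4$. By Lemma \ref{l:cross}(1), applied to the fibers containing $H$,
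\[
H\cap B(o,M\rho)\subset W:=\{D(\cdot,o)\le\tau\},\qquad \tau:=CM\rho\,r^{\beta-1}.
\]
The ratio $\rho/r$ is a constant which is chosen last. Hence we may take each of
\begin{equation}\label{e:small}
\rho/r,\qquad \tau\rho^{-\beta}=CM(\rho/r)^{1-\beta},\qquad \rho^{-d}\pi\big(B(o,2M\rho)\times B(o,2M\rho)\big)
\end{equation}
as small as we need. For the third quantity we use (D3).

\step{Step 2: most of the traffic meets $W$.}
We claim that there is a constant $C_0$ with the following property. For every $\eta>0$, if $M$ is large, there is a ball $B_0=B(x_0,\rho)\subset B(o,M\rho)$ with $x_0\in H$ such that
\begin{equation}\label{e:most}
\theta\le C_0\rho^d\ \text{ on }B_0\setminus W,\qquad
\PP(\gamma\text{ meets $B_0$ and avoids }W)\le\eta\rho^d .
\end{equation}

Lemma \ref{l:isolate} gives $n\ge cM/K$ disjoint balls $B(x_i,K\rho)\subset B(o,M\rho)$, centered on $H$, in which $\theta\le C(K\rho)^d$ outside $W$. Since $\tau\le\rho^\beta$, the set $V:=\bigcup_iB(x_i,\rho)$ has $D$-diameter at most $C_1\rho^\beta$, with $C_1$ independent of $K,M$. An arc from $B(x_i,\rho)$ to $\partial B(x_i,K\rho)$ which avoids $W$ costs at least $cK^\beta\rho^\beta$. Fix $K$ so that this is at least $(C_1+2)\rho^\beta$. This also fixes $C_0$. A fiber avoiding $W$, being a geodesic, now meets at most one ball $B(x_i,\rho)$.

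Consider the fibers which meet $V$, avoid $W$ and have an endpoint outside $B(o,2M\rho)$, and let $m$ be their mass. Follow such a fiber towards that endpoint. It passes successively through a point $a\in B(x_i,\rho)$, a point $b\in\partial B(x_i,K\rho)$, and one of the $C$ transit points $y$ of $B(o,M\rho)$. For each $y$, choose among the points $b$ associated with it a point $b_y$ which minimizes $D(b,y)$ up to $\rho^\beta$. Let $x_y$ be the center of the corresponding ball.

Replace $\gamma[a,y]$ by a geodesic from $a$ to $x_y$, a jump to $b_y$, and a geodesic to $y$. The cost decreases by at least $(C_1+2)\rho^\beta-C_1\rho^\beta-\rho^\beta=\rho^\beta$. There are at most $C$ different jumps, each of length $K\rho$. Lemma \ref{l:reroute} gives $\alpha\rho^\beta m\le CK\rho\,m^\alpha$, that is, $m\le CK^p\rho^d$.

So some $B(x_i,\rho)$ is met by a mass of at most $CK^p\rho^d/n$ of these fibers. The fibers with both endpoints in $B(o,2M\rho)$ are controlled by \eqref{e:small}. This proves \eqref{e:most} for $M$ large.

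\step{Step 3: all the outgoing traffic meets $W$.}
We claim that there is a ball $B_1\subset\frac12B_0$ of radius $c\rho$ such that every subarc of a fiber from $B_1$ to $\partial B_0$ meets $W$.

By \eqref{e:light} and Theorem \ref{t:structure}(1),(2), there are $c_2,C_2$, independent of $\eta$, with two properties. The set $E:=B_0\cap\{\theta\ge c_2\rho^d\}$ has length at most $C_2\rho$, and every geodesic in $B_0$ has length at most $\rho/4$ outside $E$. We fix $\eta:=c_2/2$, and with it $M$. Take an integer $k>4C_2$ and points $h_1,\dots,h_k\in H\cap\frac14B_0$ at mutual distances at least $\rho/(4k)$.

Suppose that none of the balls $B(h_j,\e\rho)$ has the claimed property, where $\e<1/4$. Then there are geodesics $\sigma_j\subset B_0\setminus W$ from points $a_j\in B(h_j,\e\rho)$ to $\partial B_0$. Each has length at least $\rho/4$ in $E$. So two of them, say $\sigma_1$ and $\sigma_2$, share a point $z\in E$. By \eqref{e:most}, the fibers through $z$ which meet $W$ have mass at least $c_2\rho^d/2$.

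We may assume $\tau\le(\e\rho)^\beta$, so that $D(a_j,o)\le C(\e\rho)^\beta$. Lemma \ref{l:rigid}, with $C(\e\rho)^\beta$ in place of $\tau$, and the bound on $\theta$ in \eqref{e:most} give
\[
\Haus\big(\sigma_1[z,a_1]\,\triangle\,\sigma_2[z,a_2]\big)\le C\e^\beta\rho .
\]
Walking from $a_2$ towards $z$, we therefore reach a point $a\in\sigma_1[z,a_1]$ with $|a-a_2|\le C\e^\beta\rho$. Thus
\[
D(a_1,a)\le D(a_1,o)+D(o,a_2)+D(a_2,a)\le C\e^{\beta^2}\rho^\beta .
\]
On the other hand $|a_1-a|\ge\rho/(8k)$ for $\e$ small, and $\sigma_1$ is a geodesic on which $\theta\le C_0\rho^d$. So $D(a_1,a)\ge c\rho^\beta$. For a small fixed $\e$ this is a contradiction.

\step{Step 4: the exit.}
By \eqref{e:hole}, $B_1$ contains a ball $B(y,s)$, with $s=c\rho$, on which $\theta\le C\rho^d$. It does not contain $o$, because $\theta(o)\ge cr^d$. Hence $D(B(y,s/2),o)\ge c\rho^\beta>\tau$, and $B(y,s/2)$ is disjoint from $W$.

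By Lemma \ref{l:access} there is $z\in B(y,s/4)$ with $\theta(z)\ge c\rho^d$. By \eqref{e:small}, at least half of the mass through $z$ leaves $B_0$, and so meets $W$ by Step 3. Let $\sigma_0$ be a subarc of a fiber from $z$ to $W$. Let $g$ and $g'$ be its first points at distance $s/8$ and $s/4$ from $z$. The arcs $\sigma_0[z,g]$ and $\sigma_0[g,g']$ have length at least $s/8$, and $0<\theta\le C\rho^d$ on them.

Let $B':=B(z,\e'\rho)$, with $\e'\rho<s/8$, and assume $\tau\le(\e'\rho)^\beta$. Let $\sigma$ be a subarc of a fiber from $B'$ to the complement of $B$. By Step 3 it has an initial part ending in $W$. Apply Lemma \ref{l:rigid} to this part and $\sigma_0$, with $C(\e'\rho)^\beta$ in place of $\tau$. We find that $\sigma$ covers $\sigma_0[z,g']$ up to a length $C(\e')^\beta\rho$. For a small fixed $\e'$, the arc $\sigma$ thus meets both $\sigma_0[z,g]$ and $\sigma_0[g,g']$. By Lemma \ref{l:fibers}(3) it contains $g$.
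\end{proof}

\section{The capacity of loops}

Both bounds in Theorem \ref{t:loops} come from dead ends. Inside a dead end only local traffic can close a loop. Between two dead ends all the traffic follows a single road.

\begin{proposition}\label{p:loops}
Let $\pi$ be diffuse in $\Omega$ and let $B$ be a small ball of radius $r$.
\begin{enumerate}
\item The ball $B'$ of Theorem \ref{t:structure}(4) satisfies $\lambda(B')\le\pi(B\times B)$.
\item $\lambda(B)\ge\inf\pi(B_1\times B_2)$, where the infimum is over all pairs of balls $B_1,B_2\subset B$ of radius $cr$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\theta\ge\pi(B\times B)+t$, with $t>0$, on a simple closed curve $\Sigma\subset B'$. A fiber which meets $B'$ and has an endpoint outside $B$ contains $g$. So each point of $\Sigma$ lies on a mass of at least $t$ of fibers through $g$.

Cover $\Sigma$ by finitely many small balls $B_j$ with $\mu(2B_j)<t$. Each point of $\Sigma\cap B_j$ lies on the trunk, relative to $B_j$, of a fiber through $g$. There are finitely many trunks. Hence $\Sigma$ is covered by finitely many arcs which contain $g$ and lie in the interiors of fibers. Their pairwise intersections are connected and contain $g$. So each of them meets the union of the preceding ones in a connected set, and their union is a tree. A tree contains no simple closed curve.

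(2) We may assume that the infimum $m$ is positive. By \eqref{e:hole} there is $B(y,s)\subset B$, with $s=cr$, on which $\theta\le Cr^d$. By Theorem \ref{t:structure}(1) and \eqref{e:light} there is a constant $\e_0\in(0,1/2)$ with the following property. If $\e\le\e_0$, a geodesic between two points of $B(y,s/2)$ at distance at most $\e s$ stays in $B(y,s)$ and has length at most $C\e^\beta s$.

Take a circle with center $y$ and radius $b:=\e_0s/4$, and $2n$ equally spaced points $x_0,\dots,x_{2n-1}$ on it. The balls $B(x_j,b/(2n))$ are disjoint. In each of them take a dead end $B'_j$ with exit $g_j$. For $i\ne j$, every fiber from $B'_i$ to $B'_j$ passes through $g_i$ and $g_j$. By Lemma \ref{l:fibers}(3) all these fibers contain the same arc $\sigma_{i,j}$ from $g_i$ to $g_j$. This arc lies in $B$, and $\theta\ge\pi(B'_i\times B'_j)\ge m$ on it.

The arc $\sigma_{0,n}$ contains a point $z$ equidistant from $x_0$ and $x_n$. One of the two half circles from $x_0$ to $x_n$, say the one through $x_1$, is at distance at least $b$ from $z$. The arcs $\sigma_{j,j+1}$ have length at most $Cn^{-\beta}s$. For a large fixed $n$, the connected set $\bigcup_{j<n}\sigma_{j,j+1}$ therefore joins $g_0$ to $g_n$ and avoids $z$. Its union with $\sigma_{0,n}$ contains a simple closed curve, on which $\theta\ge m$.
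\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loops}]
The coupling is diffuse in the interior of $X$, with $\kappa=d-q$ and $\nu$ the normalized Lebesgue measure. Every ball in $X$ contains a small ball of comparable radius, so (1) follows from Proposition \ref{p:loops}(2).

For (2), it is enough to work in a cube $Q_0$, of side $\ell_0$, in which all balls are small. For a cube $Q\subset Q_0$, let $B_Q$ be its inscribed ball. By Proposition \ref{p:loops}(1) there is an integer $J\geq2$ with the following property. Among the $J^d$ equal subcubes of $Q$ we can mark one, $Q'$, whose concentric triple lies in a ball of loop capacity at most
\[
\pi(B_Q\times B_Q)\le C\operatorname{diam}(Q)^{2d-q}.
\]
Subdivide $Q_0$ repeatedly in this way, so that generation $k$ has side $\ell_k:=J^{-k}\ell_0$. The points lying in no marked cube of the generations $k-j+1,\dots,k$ form a proportion $(1-J^{-d})^j$ of $Q_0$. For $j=\lceil2J^d\log k\rceil$ these proportions are summable in $k$. By the Borel--Cantelli lemma, a.e.\ $x$ lies in a marked cube $Q'$ of one of these generations for every large $k$.

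If $\ell_{k+1}<r\le\ell_k$, the ball $B(x,r)$ lies in the triple of $Q'$. The parent of $Q'$ has side at most $J^j\ell_k\le r|\log r|^C$. This proves (2).
\end{proof}

\begin{remark}
Suppose that $\pi$ is diffuse in $\Omega$ and vanishes near the diagonal. The same proof shows that $\lambda(B(x,r))=0$ for all small enough $r$, for every $x$ in an open subset of $\Omega$ of full measure. The small loops at typical points in Theorem \ref{t:loops} are thus due to short trips.
\end{remark}

\end{document}
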